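# The two-dimensional quantum Heisenberg antiferromagnet: an effective classical Hamiltonian with vanishing error at all temperatures

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an explicit classical Heisenberg Hamiltonian, with exchange up to third neighbours, that reproduces the free energy of the spin-$S$ square-lattice antiferromagnet. We prove that in the thermodynamic limit the error per spin is at most $CJS^{-1/5}$ at every temperature. The error therefore vanishes as $S\to\infty$, although the energy scale grows as $JS^2$. It is $O(JS^{-2})$ for $T\sim JS^2$. By comparison, the pure-quantum self-consistent harmonic approximation leaves an error of order $J$, and Lieb's inequalities one of order $JS$. The proof also establishes second-order spin-wave theory for the free energy at positive temperature, where the model has no long-range order.

## I. Introduction

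A square-lattice antiferromagnet of large spin has two temperature scales. Below $T\sim JS$ its spin waves are quantized. Near $T\sim JS^2$ it is almost classical, but strongly nonlinear. A description of its thermodynamics has to cover both scales and the crossover between them.

Cuccoli, Tognetti, Vaia and Verrucchi [1] proposed such a description, based on the pure-quantum self-consistent harmonic approximation (PQSCHA). They replace the magnet by a classical one with spin length $S+\frac12$ and a reduced, temperature-dependent exchange. The scheme compares well with experiments and simulations. It has no error estimate, however, and it misses part of the leading quantum correction in the classical range.

Here we construct an effective Hamiltonian that contains this correction in full, and we bound its error at all temperatures. To our knowledge, no earlier approximation has been shown to be accurate to $o(J)$ per spin on the whole temperature axis.

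Section II defines the model and reviews earlier approaches. Section III presents the effective Hamiltonian and the error bound. Section IV discusses thermodynamic consequences, and Sec. V concludes. The proofs are in the appendices.

## II. The quantum Heisenberg antiferromagnet

We use an even $L\times L$ torus with $N=L^2$ sites and the reduced variables

$$\tilde S=S+\tfrac12,\qquad \hbar=1/\tilde S,\qquad \hat{\mathbf s}_i=\hbar\hat{\mathbf S}_i,\qquad t=1/\beta=T/J\tilde S^2 .$$

Thus $\hat{\mathbf s}_i^2=\sigma^2\equiv1-\hbar^2/4$. The Hamiltonian is $J\tilde S^2\hat H$, with $J>0$ and $\hat H=\sum_{\langle ij\rangle}\hat{\mathbf s}_i\cdot\hat{\mathbf s}_j$. The free energy per spin is

$$F=-T\ln(2S+1)+J\tilde S^2\varphi,\qquad \varphi=-\lim_{L\to\infty}\frac tN\ln\operatorname{tr}e^{-\beta\hat H},\tag{1}$$

where tr is the normalized trace. For a function $\mathcal H$ of unit vectors $\mathbf s_i$, we define $\varphi_{\rm cl}[\mathcal H]$ in the same way, with the normalized measure $d\mathbf s$. We write $H$ for the classical version of $\hat H$.

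Let $A$ be the adjacency matrix and $\Lambda=4-A$. Put $\gamma_k=\frac12(\cos k_1+\cos k_2)$, so that $\Lambda_k=4(1-\gamma_k)$, and let $\int_k$ denote the Brillouin-zone average. All constants are independent of $S$, $t$ and $L$.

The standard rigorous link with the classical model is due to Lieb [2]. For a Hamiltonian linear in each spin, the normalized partition function lies between the classical ones obtained from $\hat{\mathbf s}_i\to(1\mp\hbar/2)\mathbf s_i$. This fixes $F$ to within $O(JS)$.

Sharper descriptions have been formal or restricted in temperature.

- The PQSCHA [1] uses the exchange $J\tilde S^2\theta^4$, with $\theta^2=1-\mathcal D/2$ and $\mathcal D$ a pure-quantum fluctuation coefficient. Beard et al. [3] refined it for the correlation length and connected it with Hasenfratz's field-theoretical result [4].
- Garanin, Kladko and Fulde [5] derived a multispin classical Hamiltonian as a series that breaks down at $T\sim JS$. A closed form including spin-wave effects was proposed in Ref. [6].
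- El Mendili and Zhitomirsky [7] used the high-temperature series to justify the spin length $\sqrt{S(S+1)}$. They left the leading correction to the Hamiltonian open. At $T=0$ this spin length gives an error of order $JS$.
- Interacting spin-wave theory [8] applies formally for $T\ll JS^2$. The proofs at positive temperature that we know of concern the ferromagnet [9].

## III. The effective Hamiltonian

Define $\omega_k=4(1-\gamma_k^2)^{1/2}$, $f_k=\hbar\omega_k/2t$, and

$$\Phi(w)=t\ln\frac{\sinh(\beta\hbar\sqrt w/2)}{\beta\hbar\sqrt w/2},\qquad \mathcal D=\hbar\int_k(1-\gamma_k^2)^{1/2}\Big(\coth f_k-\frac1{f_k}\Big).\tag{2}$$

The spin length $\tilde S$, the function $\Phi$ and the coefficient $\mathcal D$ come from Ref. [1]. Here they are evaluated with bare frequencies, so neither a self-consistency condition nor a cutoff is needed. The effective Hamiltonian is

$$\mathcal H_{\rm eff}=H+\frac{\mathcal D}{12}W+N\Big[\int_k\Phi(\omega_k^2)-\frac{\mathcal D^2}2\Big],\qquad W=\sum_{ij}(A^2+A-12)_{ij}\,\mathbf s_i\cdot\mathbf s_j .\tag{3}$$

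This is a Heisenberg model with first-, second- and third-neighbour couplings $1+\mathcal D/6$, $\mathcal D/3$ and $\mathcal D/6$. Let $\varphi_{\rm eff}=\varphi_{\rm cl}[\mathcal H_{\rm eff}]$, and define $F_{\rm eff}$ from it as in Eq. (1).

**Theorem.** There is a constant $C$ such that, for all $S\ge\frac12$ and $T\ge0$,

$$|F-F_{\rm eff}|\le CJS^{-1/5}.\tag{4}$$

More precisely, with $\lambda=\ln(2S+1)$ and $\epsilon=(t+\hbar)\lambda$,

$$|\varphi-\varphi_{\rm eff}|\le C\hbar^4(1+t)/t^2\qquad\text{for }t\ge\hbar,\tag{5}$$

$$|\varphi-\varphi_{\rm eff}|\le C\epsilon^{5/2}\qquad\text{for }t\le\hbar^{1/3}.\tag{6}$$

To obtain (4), use (5) for $t\ge\hbar^{8/9}$ and (6) otherwise. Both give at most $C\hbar^{20/9}\lambda^{5/2}\le C'\hbar^{11/5}$, and we multiply by $J\hbar^{-2}$.

Appendix A proves (5). It interpolates between the quantum model and its static Hubbard–Stratonovich approximation. The derivative along the path is exactly the pure-quantum part of the spin fluctuations, which we control through three frequency moments. The separation of static and pure-quantum fluctuations goes back to Ref. [10].

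For (6), Appendices B and C show that $\varphi$ and $\varphi_{\rm eff}$ each lie within $C\epsilon^{5/2}$ of

$$\varphi_{\rm sw}=-2+t\int_k\ln\frac{2\omega_k}t+\int_k\Phi(\omega_k^2)-\frac{v^2}2,\qquad v=\mathcal D+\frac t2 .\tag{7}$$

This is the second-order spin-wave free energy, known formally [8]. Its proof rests on Gaussian domination [11] and an approximate Wick rule. A similar strategy has been used for classical spins [12].

## IV. Thermodynamic properties

### A. Internal energy

Let $u=\partial(\beta\varphi)/\partial\beta$. Its average over $[\beta,2\beta]$ equals $2\varphi(t/2)-\varphi(t)$. The effective model therefore gives the energy per spin, averaged over any such interval, to within $3CJS^{-1/5}$.

At $T=0$ one has $\mathcal D\simeq0.842\,\hbar<6/7$. By the bound $|W|\le14(H+2N)$ of Appendix A, the Néel state then minimizes (3). Hence $\varphi_{\rm eff}=-2(1-\mathcal D/2)^2$, which is the PQSCHA value.

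At high temperature the two schemes differ. Writing $u=-2c_u/3t+O(t^{-2})$, the leading term of the high-temperature expansion gives:

| | exact | Eq. (3) | PQSCHA |
|---|---|---|---|
| $c_u$ | $(1-\hbar^2/4)^2$ | $1-\hbar^2/2$ | $1$ |
| $S=1$ | $64/81$ | $63/81$ | $1$ |
| $S=\frac12$ | $9/16$ | $8/16$ | $1$ |

The last column follows from $u=\theta^4u_{\rm cl}(t/\theta^4)$ and $1-\theta^4=O(\hbar^2/t)$. At large fixed $t$, the PQSCHA energy is thus off by about $J/3t$ per spin, however large $S$ is. The error of $\varphi_{\rm eff}$ is asymptotically $\hbar^4/48t$, so (5) is sharp as $t\to\infty$.

As a further check, $\mathcal D/12\to\hbar^2/24t$ for $t\gg\hbar$. For a chain, the analogous correction $(\hbar^2/24t)\,\mathbf s(A^2+A)\mathbf s$ reproduces the $1/S^2$ coefficient in Eq. (40) of Ref. [5].

### B. A bound without unknown constants

Let $\mathbf b_i$ be a centred Gaussian field whose three components each have covariance $gt\Lambda$, and set

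$$\mathcal F(0,g)=-\lim_{L\to\infty}\frac tN\ln\mathbb E\prod_i\frac{\sinh\beta|\mathbf b_i|}{(2S+1)\sinh(\beta\hbar|\mathbf b_i|/2)} .$$

With $\eta=J/6T$, Appendix A also shows that for every $S$ and every $T>5J/6$,

$$\varphi\ge\mathcal F(0,g_*)+2\sigma^2\tau_*,\qquad \tau_*=-\frac{\ln(1-5\eta)}{5\eta},\qquad g_*=\frac{e^{4\eta\tau_*}-1}{4\eta}.\tag{8}$$

At fixed $t$ the gap in this classical lower bound is $O(\hbar^4)$, against $O(\hbar)$ for Lieb's.

## V. Conclusions

A classical Heisenberg model with three explicit couplings gives the free energy of the quantum antiferromagnet with an error that vanishes at large $S$, uniformly in temperature. It keeps the PQSCHA ground-state energy and supplies the term that the PQSCHA misses at high temperature.

We have not evaluated the constant $C$, so the theorem gives no numerical error bar for $S=\frac12$. The exponent $1/5$ is probably not optimal. The theorem concerns the free energy, and it makes no claim about the correlation length or the staggered susceptibility.

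## Appendix A: The range $t\ge\hbar$

### 1. Preliminaries

For a bond $\ell=(i,j)$ let $e_\ell=\frac12|\mathbf s_i+\mathbf s_j|^2$, and put $\mathcal E=\sum_\ell e_\ell=H+2N$. For bounded $t$,

$$(ct)^{N-1}\le\int d\mathbf s\,e^{-\beta\mathcal E}\le(Ct)^{N-1}.\tag{A1}$$

For the upper bound, keep only a spanning tree. For the lower bound, restrict all spins to within $\sqrt t$ of the Néel configuration fixed by one of them.

Convexity in $\beta$ gives, for any Hamiltonian,

$$\langle\mathcal H\rangle\le2t\ln[Z(2t)/Z(t)].\tag{A2}$$

Hence $\langle\mathcal E\rangle\le CNt$ in every classical model with $\mathcal E/2\le\mathcal H\le2\mathcal E$.

Since $\mathbf s(8-\Lambda)\mathbf s=2\mathcal E$, any Lipschitz function $p$ on $[0,8]$ satisfies

$$|\mathbf s\,p(\Lambda)\mathbf s-Np(8)|\le2\operatorname{Lip}(p)\,\mathcal E .\tag{A3}$$

Also $W=\mathbf s(8-\Lambda)(1-\Lambda)\mathbf s$, so $|W|\le14\mathcal E$.

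Put $\eta=\hbar^2/6t\le t$ and $\delta=\eta^2(1+t)$. We must show that $\varphi-\varphi_{\rm eff}=O(\delta)$. Both free energies are bounded, so we may assume that $\eta$ is small.

With $\nu_n=2\pi nt/\hbar$ one has $\Phi(w)=\frac t2\sum_{n\ne0}\ln(1+w/\nu_n^2)$. Therefore, for $w\ge0$,

$$\Phi(w)=\frac{\eta w}4+\Psi(w),\quad \Psi(0)=\Psi'(0)=0,\quad\Psi''<0,\quad|\Psi''|+|\Psi'''|\le\frac{C\eta^2}t .\tag{A4}$$

Since $\int_k\omega_k^2=12$, we get $\mathcal D=\int_k\omega_k^2\Phi'(\omega_k^2)=3\eta+O(\eta^2/t)$ and $0\le\mathcal D\le3\eta$.

We work at large finite $L$, reading $\int_k$ as $N^{-1}\sum_k$, and let $L\to\infty$ at the end.

### 2. An exact flow equation

Orient each bond from its even site $i$ to its odd site $j$, and put $\mathbf D_\ell=\hat{\mathbf s}_i-\hat{\mathbf s}_j$. Let $\boldsymbol\xi_\ell$ be independent centred Gaussian vectors with variance $gt$ per component. Define

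$$K=a\hat H-\sum_\ell\boldsymbol\xi_\ell\cdot\mathbf D_\ell\equiv a\hat H-\sum_i\mathbf b_i\cdot\hat{\mathbf s}_i,\qquad \mathcal F(a,g)=-\frac tN\ln\mathbb E\operatorname{tr}e^{-\beta K}.$$

The field $\mathbf b$ has covariance $gt\Lambda$, and $\mathcal F(1,0)=\varphi$. Brackets denote averages in the joint ensemble of spins and fields. We use

$$(P,Q)=\int_0^1\!ds\,\langle e^{s\beta K}P^\dagger e^{-s\beta K}Q\rangle,\qquad \dot P=\frac i\hbar[K,P],\qquad\{P,Q\}=\frac{[P,Q]}{i\hbar}.$$

For Hermitian $P$, Kubo's identity reads $\beta(\dot P,\dot Q)=\langle\{P,\dot Q\}\rangle$.

Let $\mu_k(dw)$ be the spectral measure of minus the second time derivative, in the vector $\dot{\hat{\mathbf s}}_k$ and the scalar product $\beta(\cdot,\cdot)$, summed over components. A transition of frequency $\sqrt w$ contributes $x\coth x$ times as much to the symmetrized correlation as to the Duhamel product, where $x=\beta\hbar\sqrt w/2$. Hence

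$$\Gamma_k\equiv\langle\hat{\mathbf s}_{-k}\cdot\hat{\mathbf s}_k\rangle-(\hat{\mathbf s}_k,\hat{\mathbf s}_k)=2\int\Phi'\,d\mu_k .\tag{A5}$$

Differentiation and Gaussian integration by parts give

$$\partial_a\mathcal F=\frac{\langle\hat H\rangle}N,\qquad \partial_g\mathcal F=-\frac12\int_k\Lambda_k(\hat{\mathbf s}_k,\hat{\mathbf s}_k),\qquad\langle\mathbf b_i\cdot\hat{\mathbf s}_i\rangle=-2g\,\partial_g\mathcal F .$$

It follows that $(\partial_g-\partial_a)\mathcal F=-2\sigma^2+\frac12\int_k\Lambda_k\Gamma_k$.

The equation of motion is $\dot{\hat{\mathbf s}}_i=\mathbf B_i\times\hat{\mathbf s}_i$, with $\mathbf B=aA\hat{\mathbf s}-\mathbf b$. By Kubo's identity, the total mass of $\mu_k$ is the Fourier transform of the kernel

$$c_{ii}=-2\langle\mathbf B_i\cdot\hat{\mathbf s}_i\rangle,\qquad c_{ij}=2aA_{ij}\langle\hat{\mathbf s}_i\cdot\hat{\mathbf s}_j\rangle\quad(i\ne j).\tag{A6}$$

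Therefore $\int_k\Lambda_k\int d\mu_k=-(20a\,\partial_a+16g\,\partial_g)\mathcal F$. Inserting (A4) in (A5), we obtain the exact equation

$$\big[(1+4\eta g)\partial_g-(1-5\eta a)\partial_a\big]\mathcal F=-2\sigma^2+\int_k\Lambda_k\int\Psi'\,d\mu_k .\tag{A7}$$

The characteristic that starts at $(1,0)$ reaches $(0,g_*)$ at the parameter value $\tau_*$ of Eq. (8), whenever $5\eta<1$. Since $\Psi'\le0$, this proves (8), with no assumption on $t$ or smallness of $\eta$.

### 3. Local averages

Given the other bond fields, the density of $\boldsymbol\xi=\boldsymbol\xi_\ell$ is proportional to $e^{-\xi^2/2gt+\beta U(\boldsymbol\xi)}$, with $|\nabla U|\le2$. Integrate by parts against the radial vector field of magnitude $(|\boldsymbol\xi|-2g)_+^{p-1}$. By induction on even $p$,

$$\langle(|\boldsymbol\xi|-2g)_+^p\rangle\le C_p(gt)^{p/2}.\tag{A8}$$

A *Néel point* is a configuration with $\mathbf s_i=\pm\mathbf n$ on even and odd sites, respectively, and $\boldsymbol\xi_\ell=2g\mathbf n$.

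**Lemma 1.** Let $\hbar\le t\le1$, $a\ge0$, $g>0$ and $\frac12\le a+g\le2$. Let $P$ be a polynomial of bounded degree and coefficients in the spins and bond fields of a fixed region. Suppose that its commutative version $P_{\rm cl}$ is rotation invariant. Then $\langle P\rangle=P_{\rm cl}(\text{Néel})+O(t)$.

*Proof.* The joint ensemble is the Gibbs state, with Lebesgue measure for the fields, of

$$\tilde K=\sum_\ell\Big[(a+g)\hat e_\ell+\frac{|\boldsymbol\xi_\ell-g\mathbf D_\ell|^2}{2g}\Big]=K+\sum_\ell\frac{\xi_\ell^2}{2g}+2N(a+2g)\sigma^2 .$$

Apply Lieb's inequalities at fixed fields, integrate over the fields, and use (A1). This gives $\ln\tilde Z=3N\ln(gt)+(N-1)\ln t+O(N)$, and the same estimate holds at $2t$.

By (A2), $\langle\tilde K\rangle\le CNt$. All bonds are equivalent, so

$$\langle\hat e_\ell\rangle\le Ct,\qquad\langle|\boldsymbol\xi_\ell-g\mathbf D_\ell|^2\rangle\le Cgt .$$

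Integration by parts gives $\langle\xi_\ell^2\rangle=3gt+g\langle\boldsymbol\xi_\ell\cdot\mathbf D_\ell\rangle$. Expanding the square above and using $\mathbf D_\ell^2=4\sigma^2-2\hat e_\ell$, we find $\langle\boldsymbol\xi_\ell\cdot\mathbf D_\ell\rangle=4g+O(t)$.

Now pass to the joint probability law of the fields and of the coherent-state (Husimi) variables $\mathbf s_i$. On one site let $\mathcal Q(p)=(2S+1)\int d\mathbf s\,p(\mathbf s)|\mathbf s\rangle\langle\mathbf s|$. Then

$$\hat{\mathbf S}\,\mathcal Q(p)=\mathcal Q\big((S+1)\mathbf s\,p-\tfrac12\nabla p-\tfrac i2\mathbf s\times\nabla p\big).$$

This is the integrated form of $\hat{\mathbf S}|\mathbf s\rangle\langle\mathbf s|=(S\mathbf s+\frac12\nabla+\frac i2\mathbf s\times\nabla)|\mathbf s\rangle\langle\mathbf s|$, which holds for spin $\frac12$ and extends to tensor powers. Together with (A8), it shows that quantum averages of local polynomials equal their Husimi averages up to $O(\hbar)$.

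Let $\mathbf n$ be the Husimi vector at an even site of the region. Let $\boldsymbol\delta_i$ and $\boldsymbol\delta_\ell$ be the deviations of spins and fields from the corresponding Néel point. The bounds above show that their mean squares are $O(t)$. By (A8), so are their higher moments. Moreover $\mathbf n\cdot\boldsymbol\delta_i=\mp\frac12\delta_i^2$, and

$$\boldsymbol\xi_\ell\cdot(\mathbf s_i-\mathbf s_j)=4g+2\,\mathbf n\cdot\boldsymbol\delta_\ell+O\big(\delta_i^2+\delta_j^2+\delta_\ell^2\big).$$

Thus all longitudinal deviations have mean $O(t)$.

Expand $P_{\rm cl}$ about the Néel point. Invariance under rotations about $\mathbf n$ leaves only longitudinal linear terms, with coefficients independent of $\mathbf n$. These terms and the Taylor remainder have mean $O(t)$. ∎

### 4. Integration of the flow

By Kubo's identity, $\int w^pd\mu_k$ is a finite Fourier sum of averages of nested commutators, to which Lemma 1 applies. A Néel point is an equilibrium of the classical motion, so the corresponding Poisson brackets there depend only on the linearized dynamics,

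$$\dot{\boldsymbol\delta}_i=\mp\,\mathbf n\times[(E+aA)\boldsymbol\delta]_i,\qquad E=4a+8g .$$

On transverse vectors the square of this map is $-(E^2-a^2A^2)$. Using (A6), for $t\le1$ and $p=0,1,2$ we get

$$\int w^pd\mu_k=c_kw_k^p+O(t),\qquad c_k=2(E-4a\gamma_k),\qquad w_k=E^2-16a^2\gamma_k^2 .$$

Taylor expansion of $\Psi'$ about $w_k$, with (A4), now gives

$$\int\Psi'd\mu_k=c_k\Psi'(w_k)+O(\eta^2).$$

The characteristic stays within $O(\eta)$ of the line $(a,g)=(1-\tau,\tau)$. Replacing it by this line costs $O(\eta^3/t)=O(\eta^2)$. On the line, the part of $\Lambda_kc_k$ that is even in $\gamma_k$ equals $dw_k/d\tau$, and the odd part averages to zero. Since $w_k$ runs from $\omega_k^2$ to $64$, Eq. (A7) integrates to

$$\mathcal F(0,g_*)-\varphi=-2\sigma^2\tau_*+\Psi(64)-\int_k\Psi(\omega_k^2)+O(\delta).\tag{A9}$$

For $t\ge1$, the moment $\int w\,d\mu_k$ is at most cubic in the fields, hence $O(t^{3/2})$ by (A8). All terms containing $\Psi$ are then $O(\delta)$, and (A9) holds again.

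### 5. The classical end point

The single-spin trace is $\operatorname{tr}e^{\beta\mathbf b\cdot\hat{\mathbf s}}=e^{-\beta\Phi(b^2)}\int d\mathbf s\,e^{\beta\mathbf b\cdot\mathbf s}$. Call $G$ the classical ensemble obtained at $(0,g_*)$ by replacing $\Phi(b^2)$ with $\eta b^2/4$. Its field integral is Gaussian:

$$\mathcal F_G=\frac{3t}2\int_k\ln\Big(1+\frac{\eta g_*\Lambda_k}2\Big)+\varphi_{\rm cl}\big[-\tfrac12\mathbf s\,p(\Lambda)\mathbf s\big],\qquad p(\Lambda)=\frac{g_*\Lambda}{1+\eta g_*\Lambda/2}.$$

Jensen's inequality, applied in each ensemble, gives

$$\langle\Psi(b_i^2)\rangle_{(0,g_*)}\le\mathcal F(0,g_*)-\mathcal F_G\le\langle\Psi(b_i^2)\rangle_G .$$

We claim that both sides equal $\Psi(64)+O(\delta)$, at least in the direction needed.

- For $t\ge1$, both sides and $\Psi(64)$ are $O(\delta)$, because $\langle b_i^4\rangle\le Ct^2$.
- For $t\le1$, Lemma 1 shows that $b_i^2-64$ has mean and mean square $O(t)$ on the left. Taylor expansion then gives $\Psi(64)+O(\eta^2)$.
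- For $t\le1$ on the right, $\mathbf b$ is conditionally Gaussian with mean $p(\Lambda)\mathbf s$ and covariance $tp(\Lambda)$. By (A3) and $\langle\mathcal E\rangle_G\le CNt$, we have $\langle b_i^2\rangle_G=64+O(t)$. Concavity of $\Psi$ bounds the right side above by $\Psi(64)+O(\eta^2)$.

Combining this with (A9),

$$\varphi=\mathcal F_G+2\sigma^2\tau_*+\int_k\Psi(\omega_k^2)+O(\delta).$$

Now $\tau_*=1+\frac52\eta+O(\eta^2)$ and $g_*=1+\frac92\eta+O(\eta^2)$. Hence

$$p(\Lambda)=4-A+\tfrac\eta2(20-A-A^2)+O(\eta^2).$$

The logarithm in $\mathcal F_G$ contributes $\hbar^2/2+O(\delta)$, and $2\sigma^2\tau_*=2-\hbar^2/2+5\eta+O(\delta)$. The constants cancel. Using $\int_k\Psi=\int_k\Phi-3\eta$, we are left with

$$\varphi=\varphi_{\rm cl}[H+\tfrac\eta4W]+\int_k\Phi(\omega_k^2)+O(\delta).$$

Replacing $\eta/4$ by $\mathcal D/12$ costs $O(\eta^2/t)\langle|W|\rangle/N=O(\eta^2)$, and $\mathcal D^2\le9\eta^2$. This proves (5).

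## Appendix B: The spin-wave range

We prove that $\varphi=\varphi_{\rm sw}+O(\epsilon^{5/2})$ for $t\le\hbar^{1/3}$. We may assume that $\hbar$ is small, since otherwise all terms are bounded. We may also assume $t\ge\hbar^3$, since both sides vary by $O(\hbar^3\lambda)$ below this temperature.

Rotate the odd spins by $\pi$ about the $y$ axis, call the resulting components $x_i,y_i,z_i$, and put $\zeta_i=1-z_i$. Consider

$$K=\hat H-h\sum_iz_i=\sum_{\langle ij\rangle}(-x_ix_j+y_iy_j-z_iz_j)-h\sum_iz_i,$$

with $L$ and $1/h$ as follows: $\hbar^{-3}\le L\le2\hbar^{-3}$ and $\hbar^3\le h\le2\hbar^3$. The field and the finite size change $\varphi$ by $O(\hbar^3)$. Averages, dots and Duhamel products now refer to this $K$. We write Tr for the unnormalized trace and $Z=\operatorname{Tr}e^{-\beta K}$.

We use Gaussian domination [11]: for real $\phi$ with $\sum_i\phi_i=0$,

$$\operatorname{Tr}e^{-\beta(K-\sum_i\phi_ix_i)}\le Z\,e^{\beta\,\phi\Lambda^{-1}\phi/2},\tag{B1}$$

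and the same holds with $z$ in place of $x$. The field does not affect its proof, being a real, reflection-symmetric, one-site term.

### 1. Size of the spin deviations

**Lemma 2.** The field $h$ can be chosen so that $\langle\zeta_i^3\rangle\le C\epsilon^3$.

*Proof.* Let $X$ be $x_0-\bar x$ or $z_0-\bar z$, where the bar denotes the spatial mean. In both cases $\phi\Lambda^{-1}\phi\le C\lambda$.

Take real $\alpha$ with $|\alpha|\hbar\le1$, and $0<\tau\le\beta$. Put $K_r=e^{\alpha_rX}Ke^{-\alpha_rX}$, with $\alpha_r=\alpha(1-r/M)$. By telescoping,

$$e^{\alpha X}e^{-\tau K}=\prod_{r=1}^Me^{\alpha X/M}e^{-\tau K_r/M}.$$

Each factor equals $\exp[-\frac\tau M(K_r-\alpha X/\tau)]+O(M^{-2})$. Only even nested commutators enter the Hermitian part of $K_r$, so $\|\operatorname{Re}K_r-K\|\le C\alpha^2\hbar^2$ in operator norm.

Multiply by $e^{-(\beta-\tau)K}$ and take the trace. Apply Hölder's inequality, with exponent $p=M\beta/\tau$ for each of the $M$ factors. Then use the Schatten-norm inequality $\|e^B\|_p\le\|e^{\operatorname{Re}B}\|_p$ [13] and (B1). As $M\to\infty$,

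$$\ln\langle e^{\alpha X}\rangle\le C\alpha^2(\lambda/\tau+\hbar^2\tau).$$

Choosing $\tau=1/(t+\hbar)$ and $\alpha=\pm\epsilon^{-1/2}$ gives $\langle X^6\rangle\le C\epsilon^3$.

Next consider the uniform modes. The time derivative of $\sum_iy_i$ is $-hN\bar x$, so Kubo's identity gives $(\bar x,\bar x)=t\langle\bar z\rangle/hN\le\hbar^3$. Also

$$\partial_h\langle\bar z\rangle=\beta N[(\bar z,\bar z)-\langle\bar z\rangle^2],\qquad0\le\langle\bar z\rangle\le1 .$$

Some $h$ in the allowed interval therefore makes the square bracket at most $\hbar^3$. For $Y=\bar x$ or $\bar z$, the inequality $s\coth s\le1+s^2/3$ gives

$$\langle Y^2\rangle-(Y,Y)\le\tfrac\beta{12}\langle[Y,[K,Y]]\rangle\le C\beta\hbar^2/N .$$

Thus $\langle\bar x^2\rangle$ and the variance of $\bar z$ are $O(\hbar^3)$. Since equal components commute, we obtain $\langle x_0^6\rangle\le C\epsilon^3$ and $\operatorname{Prob}(z_0<-\frac12)\le C\epsilon^3$.

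By symmetry about the field axis, the one-site state is diagonal in $z_0$. In that basis, expansion in ladder operators shows that the diagonal elements of $x_0^6$ dominate those of $4^{-3}(x_0^2+y_0^2)^3$. Finally, where $z_0\ge-\frac12$ we have $\zeta_0\le2(1-z_0^2)=2(x_0^2+y_0^2)+\hbar^2/2$. ∎

### 2. Boson expansion

Embed the spins in Fock space by the Holstein–Primakoff formulas

$$x+iy=\hbar(2S-\hat n)_+^{1/2}\hat a,\qquad\zeta=\hbar(\hat n+\tfrac12),\qquad q+ip=\sqrt{2\hbar}\,\hat a .$$

Define $K$ there as $-2N\sigma^2+\sum_\ell\hat e_\ell-h\sum_iz_i$. It commutes with the projector $\Pi$ onto the physical space.

Say that a local operator has *order* $r$ if it changes occupations by bounded amounts and its matrix elements are at most $C(\sum_i\zeta_i)^{r/2}$, the sum running over its support. Because $\zeta_i\ge\hbar/2$, orders add under multiplication. The average of such an operator in any state is at most $C\langle(\sum_i\zeta_i)^{r/2}\rangle$. In the Gibbs state, Lemma 2 and $\zeta_i\le2$ make this $O(\epsilon^{\min(r,6)/2})$.

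Write $P\circ Q=\frac12(PQ+QP)$. Then $x=q-\frac14\zeta\circ q$ and $y=p-\frac14\zeta\circ p$, up to terms of order 5. On a bond define

$$\mathbf d=(q_i-q_j,\;p_i+p_j),\qquad\mathbf m=\tfrac12(q_i+q_j,\;p_i-p_j).$$

The Weyl symbol of $\zeta^2$ is $\zeta^2-\hbar^2/4$. This shift cancels the difference between $-\sigma^2$ and $-1$ on each bond. We obtain

$$K=-(2+h)N+H_2+\sum_\ell V_\ell+\text{(local terms of order}\ge6),\tag{B2}$$

$$H_2=\frac12\sum_\ell\mathbf d_\ell^2+h\sum_i\zeta_i,\qquad V=\tfrac14(\mathbf m\cdot\mathbf d)^2-\tfrac18m^2d^2-\tfrac1{32}d^4,$$

with $V$ Weyl ordered.

Put $\Lambda_k^\pm=4(1\pm\gamma_k)+h$, $\tilde\omega_k=(\Lambda_k^+\Lambda_k^-)^{1/2}$ and $\tilde f_k=\beta\hbar\tilde\omega_k/2$. The Gibbs state $\rho_0$ of $H_2$ has free energy $F_2=t\sum_k\ln(2\sinh\tilde f_k)$, and

$$\langle|q_k|^2\rangle_0=G_k=\frac\hbar2\Big(\frac{\Lambda_k^+}{\Lambda_k^-}\Big)^{1/2}\coth\tilde f_k\le\frac{C(t+\hbar)}{\Lambda_k^-}.$$

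Its one-site occupation is geometrically distributed, with $\langle\zeta\rangle_0\le C\epsilon$.

In the Wigner distribution of $\rho_0$, the vector $\mathbf d$ is independent of $\mathbf m$ and has variance $\tilde v=\frac1{2N}\sum_k\Lambda_kG_k$ per component. Hence $\langle V\rangle_0=-\tilde v^2/4$.

Removing $h$ and replacing sums by integrals gives

$$\tilde v=v+O(\hbar^3),\qquad F_2/N=t\int_k\ln(2\sinh f_k)+O(\hbar^3).$$

### 3. An approximate Wick rule

In this subsection, $\mathbf d$ and $\mathbf m$ are formed from $x,y$ instead of $q,p$, and polynomials are symmetrically ordered.

**Lemma 3.** If $O$ is a homogeneous polynomial in $\mathbf m,\mathbf d$ of degree $r\in\{1,3\}$, then

$$\langle d_\alpha\circ O\rangle=\tilde v\,\langle\partial O/\partial d_\alpha\rangle+O(\epsilon^{1+r/2}).$$

*Proof.* Put $\|O\|^2=\langle O^\dagger\circ O\rangle$. Suppose that $\dot X=-i\omega X+R$ with real $\omega\ne0$. Then

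$$\big|\langle X\circ O\rangle-\tfrac12\coth(\beta\hbar\omega/2)\langle[X,O]\rangle\big|\le2\|R\|\,\|O\|/|\omega| .\tag{B3}$$

To see this, work in the eigenbasis of $K$. A transition of frequency $\omega'$ enters the left side with the factor $1-\tanh(\beta\hbar\omega'/2)/\tanh(\beta\hbar\omega/2)$. This is at most $2|\omega-\omega'|/|\omega|$ in modulus. The matrix element of $R$ is $i(\omega-\omega')$ times that of $X$, so the Schwarz inequality gives (B3).

The equations of motion are $\dot x=\Lambda^+y+R^x$ and $\dot y=-\Lambda^-x+R^y$, where $R^x$ and $R^y$ are local and of order 3. Let $O_k$ be the Fourier transform of the translates of $O$. Apply (B3) to $X=(\Lambda_k^-)^{1/2}x_k\pm i(\Lambda_k^+)^{1/2}y_k$, with $\omega=\pm\tilde\omega_k$, and add the two results:

$$(\Lambda_k^-)^{1/2}\Big|\langle x_k\circ O_{-k}\rangle-G_k\frac i\hbar\langle[y_k,O_{-k}]\rangle\Big|\le\frac C{\tilde\omega_k}\big(\|R_k^x\|+\|R_k^y\|\big)\|O_{-k}\|.\tag{B4}$$

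For the bond $(0,e)$,

$$\langle d_1\circ O\rangle=\frac1N\sum_{k\ne0}(1-e^{ik\cdot e})\langle x_k\circ O_{-k}\rangle,\qquad|1-e^{ik\cdot e}|^2\le\Lambda_k .$$

We replace each term by its main part in (B4).

For modes with $\tilde\omega_k\ge\sqrt\epsilon$, the Schwarz inequality and Parseval's identity bound the total error by $C\epsilon^{-1/2}\epsilon^{3/2}\epsilon^{r/2}$.

The remaining modes form a fraction $O(\epsilon)$ of the zone, and we bound both terms separately. By (B1), $(x_k,x_k)\le t/\Lambda_k$, while Kubo's identity gives $(\dot x_k,\dot x_k)\le Ct$. Using $s\coth s\le1+|s|$,

$$\|x_k\|^2\le(x_k,x_k)+\tfrac12\beta\hbar\,[(x_k,x_k)(\dot x_k,\dot x_k)]^{1/2}\le C\epsilon/\Lambda_k .$$

These modes therefore contribute at most $C\epsilon\cdot\epsilon^{r/2}$ to $\langle d_1\circ O\rangle$. The operator $\frac i\hbar[y_l,O]$ has order $r-1$, so their main parts contribute at most

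$$C\epsilon^{(r+1)/2}\frac1N\sum_{k\ne0,\ \tilde\omega_k<\sqrt\epsilon}\Lambda_k^{-1/2}\le C\epsilon^{1+r/2}.$$

Summed over all modes, the main parts equal $\frac{\tilde v}2\,\frac i\hbar\langle[y_0-y_e,O]\rangle$. Since $\frac i\hbar[y,x]=1-\zeta$, this is $\tilde v\langle\partial O/\partial d_1\rangle+O(\epsilon^{(r+3)/2})$. A rotation by $\pi/2$ about the field axis gives the case $\alpha=2$. ∎

Up to terms of order at least 6, $V=\sum_\alpha d_\alpha\circ O_\alpha$, where

$$O_\alpha=\tfrac14m_\alpha(\mathbf m\cdot\mathbf d)-\tfrac18m^2d_\alpha-\tfrac1{32}d^2d_\alpha,\qquad\sum_\alpha\frac{\partial O_\alpha}{\partial d_\alpha}=-\frac{d^2}8 .$$

The terms in $m^2$, which carry the infrared logarithms, cancel. Two applications of Lemma 3 give

$$\langle V\rangle=-\tilde v^2/4+O(\epsilon^{5/2}).\tag{B5}$$

### 4. The free energy

Use the true Gibbs state as a trial state for $H_2$. By the Gibbs variational principle, (B2) and (B5),

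$$-\frac tN\ln Z\ge-2+\frac{F_2}N-\frac{\tilde v^2}2-C\epsilon^{5/2}.$$

For the opposite bound, let $K'=\Pi K+(1-\Pi)\sum_i\zeta_i$. The Néel product state shows that $Z\ge e^{\beta N}\ge(t/\hbar)^N$. The Fock-space trace of $e^{-\beta K'}$ is thus at most $Z+(t/\hbar)^N\le2Z$.

Use $\rho_0$ as a trial state for $K'$. Since $\langle1-\Pi\rangle_0\le Ne^{-c/\epsilon}$, the Schwarz inequality shows that $\langle K'-K\rangle_0$ is smaller than any power of $\hbar$. Equation (B2) then gives the matching upper bound, with error $O(\epsilon^3)$.

Normalizing the trace adds $t\ln(2/\hbar)$, and

$$t\ln(2\sinh f_k)+t\ln(2/\hbar)=\Phi(\omega_k^2)+t\ln(2\omega_k/t).$$

Hence $\varphi=\varphi_{\rm sw}+O(\epsilon^{5/2})$.

## Appendix C: The effective model at low temperature

Given small $t$, apply Appendix B to an auxiliary spin with $t^3\le\hbar\le2t^3$. For this spin $\Phi$ and $\mathcal D$ are $O(t^5)$, and Lieb's inequalities give $\varphi=\varphi_{\rm cl}[H]+O(t^3)$. Therefore

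$$\varphi_{\rm cl}[H]=-2+t\int_k\ln\frac{2\omega_k}t-\frac{t^2}8+O\big(|t\ln t|^{5/2}\big).\tag{C1}$$

Return to the original spin, with $\hbar$ small and $t\le\hbar^{1/3}$. Let $\langle\cdot\rangle_\kappa$ refer to the classical Hamiltonian $\mathcal H=\mathcal E+\kappa W$, where $0\le\kappa\le\hbar$.

Since $|W|\le14\mathcal E$, Eq. (C1) gives $\beta\varphi_{\rm cl}[\mathcal H]=\ln\beta+\text{const}+O(t+\kappa)$. This function is concave in $\beta$. Secants over intervals of length $\beta\sqrt{t+\kappa}$ then yield, as $L\to\infty$,

$$\langle\mathcal E\rangle_\kappa/N=t\,[1+O(\sqrt{t+\kappa})].$$

In the staggered variables $\mathbf n_i=\pm\mathbf s_i$, one has $W=\sum_i|(\Lambda\mathbf n)_i|^2-14\mathcal E$. We split $(\Lambda\mathbf n)_i$ into its parts tangential and normal to the sphere.

The tangential part is $\nabla_i\mathcal E$. Integration by parts on the sphere gives

$$\langle|\nabla_i\mathcal H|^2\rangle_\kappa=t\langle\Delta_i\mathcal H\rangle_\kappa=8t\,[1+O(t+\kappa)].$$

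Since $\langle|\nabla_iW|^2\rangle_\kappa\le Ct$, the same estimate holds for $\langle|\nabla_i\mathcal E|^2\rangle_\kappa$.

The normal part is $\sum_{\ell\ni i}e_\ell$. Its square is nonnegative, and at $\kappa=0$ its mean is $O(t^2)$. The latter follows from classical Gaussian domination [14], which gives $\langle e^{\beta\boldsymbol\phi\cdot(\mathbf n_i-\mathbf n_j)}\rangle_0\le e^{\beta\phi^2/2}$ on each bond.

Consequently,

$$\langle W\rangle_\kappa/N\ge-6t-Ct\sqrt{t+\kappa},\qquad\langle W\rangle_0/N\le-6t+Ct^{3/2}.$$

By concavity in $\kappa$, the change in free energy lies between $\kappa\langle W\rangle_\kappa/N$ and $\kappa\langle W\rangle_0/N$. With $\kappa=\mathcal D/12$,

$$\varphi_{\rm cl}[H+\tfrac{\mathcal D}{12}W]=\varphi_{\rm cl}[H]-\tfrac12\mathcal Dt+O\big((t+\hbar)^{5/2}\big).$$

Finally, $-t^2/8-\mathcal Dt/2-\mathcal D^2/2=-v^2/2$. Equations (3) and (C1) thus give $\varphi_{\rm eff}=\varphi_{\rm sw}+O(\epsilon^{5/2})$. Together with Appendix B this proves (6) and completes the proof of the theorem.
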